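\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\avg#1{\langle#1\rangle}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Exact large-$N$ thermodynamics and the Pomeranchuk effect of SU($2N$) ultracold fermions in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Pomeranchuk effect in the half-filled SU($2N$) Hubbard model on the square lattice at large $N$, with estimates that are uniform in the lattice size. For every fixed $u=U/(2Nt)>0$, the repulsion raises the entropy above its free value throughout a temperature window, whose upper edge is asymptotically $T_h=t\sqrt{2N/\ln N}$. When $u$ exceeds an absolute constant, the entropy-temperature relation, the isoentropy curves and the onsite charge fluctuations are obtained in closed form as $N\to\infty$, at all temperatures and to all orders in $1/u$. In that regime the temperature falls strictly with $U$ along every isoentropy curve. An adiabatic ramp from $U=0$ cools the system precisely when the entropy per particle exceeds a threshold, which approaches $2Nt/(3U)$ at large $u$.
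\end{abstract}
\maketitle

\section{Introduction}

Lattice fermions with many components were first studied as a controlled route to strong correlations. In the large-$N$ Heisenberg antiferromagnet of Affleck and Marston \cite{AM} the saddle point becomes exact, and Rokhsar showed that dimer states minimize its energy \cite{Rokhsar}. For the Hubbard model, dynamical mean-field theory places the Mott transition at $U\propto N$ \cite{FGKP}. The slave-rotor theory of Florens and Georges \cite{FG} describes the same scale in finite dimensions. It decouples charge from spin, a step they justified through a multichannel modification of the model.

Large symmetries also arise in cold atoms with large hyperfine spin \cite{Wu,Gorshkov}. An SU(6) Mott insulator has been realized \cite{Taie}, and the two-dimensional equation of state has been measured \cite{Pasq}. Since these systems are nearly isolated, their temperature is set by their entropy. If the repulsion increases the entropy at fixed temperature, then switching it on adiabatically cools the gas \cite{Werner}. This is the lattice version of the Pomeranchuk effect.

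For two components on the square lattice the effect is weak, and resolving it takes precise simulations \cite{Paiva,Lu}. Series expansions and simulations at one particle per site show that more components favor cooling \cite{Hazzard,Ibarra}. At half filling, the closest works are those of Cai {\it et al.} \cite{Cai} and of Zhou, Cai, Wu and Wang \cite{Zhou}. The latter simulated $2N=4$ and $6$ on a $10\times10$ lattice. They found that the entropy curves cross at two temperatures $T_l<T_h$, that the effect occurs between them, and that this window is wider for SU(6). Similar behavior was seen on the honeycomb lattice \cite{Zhou2}. Recent analytical work on the dependence on $N$ treats second order in $U$ \cite{Kao} and few-site systems \cite{Herviou}. We know of no proof of the effect for this model that covers intermediate coupling, and of no determination of how the window grows with $N$.

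In this paper we supply both. The effect is proved at every fixed ratio $U/N$ for all sufficiently large finite $N$, and $T_h$ is found with its sharp constant. At strong coupling the large-$N$ thermodynamics is solved exactly, which also determines $T_l$. No ansatz is made for the equilibrium state.

Section \ref{sect:model} fixes the notation, and Sec. \ref{sect:scales} describes the relevant scales. Section \ref{sect:method} presents a variational formula for the free energy. The main results are stated and proved in Sec. \ref{sect:thermo}. Section \ref{sect:onsite} treats charge fluctuations, and Sec. \ref{sect:concl} concludes. Two longer proofs are given in the appendices.

\section{The SU($2N$) Hubbard model}
\label{sect:model}

We work on the periodic $L\times L$ square lattice with $L\ge6$ even. The Hamiltonian is
\be
H=K+\frac U2\sum_i(n_i-N)^2,\qquad
K=\sum_{ij}\sum_{\alpha=1}^{2N}(h_0)_{ij}\,c^\dag_{i\alpha}c_{j\alpha},
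\ee
where $(h_0)_{ij}=-t<0$ for nearest neighbors and vanishes otherwise. As in Ref. \cite{Zhou}, the trace $Z=\Tr e^{-\beta H}$ runs over the whole Fock space, and particle-hole symmetry gives half filling. We set $k_B=1$ and define
\be
u=\frac{U}{2Nt},\qquad f_N(u,T)=-\frac{T\ln Z}{2NL^2},\qquad s_N(u,T)=-2\,\partial_Tf_N .
\ee
Thus $s_N$ is the entropy per particle. The free energy is concave in each of $T$, $U$ and $t$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

A fermion mode of energy $xT$ has entropy
\be
\sigma(x)=\ln\Big(2\cosh\frac x2\Big)-\frac x2\tanh\frac x2,\qquad
\sigma'(x)=-\frac x4\sech^2\frac x2,\qquad \sigma''(x)\ge-\frac14 .
\label{eq:sigma}
\ee
At $U=0$ the entropy per particle is $s_0(T)=2L^{-2}\tr\sigma(\beta h_0)$ for every $N$. It obeys $0\le T\partial_Ts_0\le2$.

The product formula
\be
\cosh\frac x2=\prod_{n\ge1}\Big(1+\frac{x^2}{(2n-1)^2\pi^2}\Big)
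\label{eq:prod}
\ee
shows that $\sech^2(x/2)$ is log-convex, and hence convex, as a function of $x^2$. Since $\tr h_0^2=4t^2L^2$ and $\tr h_0^4=36t^4L^2$, Jensen's inequality gives
\be
\tr\Big[h_0^2\sech^2\frac{\beta h_0}2\Big]\ge4t^2L^2\sech^2\frac{3\beta t}2 .
\label{eq:jensen}
\ee
Integrating $\sigma'$ yields $\frac18x^2\sech^2(x/2)\le\ln2-\sigma(x)\le\frac18x^2$. Therefore
\be
\beta^2t^2\sech^2\frac{3\beta t}2\ \le\ \ln4-s_0(T)\ \le\ \beta^2t^2 .
\label{eq:free}
\ee

\section{The charge and spin scales}
\label{sect:scales}

This section is for orientation only. None of the proofs depends on it.

\subsection{Energy scales}

A bond carries $2N$ hopping channels, so the repulsion competes with a kinetic energy of order $Nt$ \cite{FGKP,Zhou}. Holding $u$ fixed retains this competition as $N$ grows, with small and large $u$ describing weak and strong interaction. At large $u$ a two-site singlet gains an energy of order $N^2t^2/U$ and loses an entropy of order $N$. Spin correlations should therefore set in at $T\sim NJ$, where $J=4t^2/U$.

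\subsection{Entropy scales}

Fixing $n_i=N$ reduces the entropy per site by only
\be
\Gamma_\infty=\ln\Big[4^N\Big/\binom{2N}{N}\Big]=\tfrac12\ln(\pi N)+o(1).
\label{eq:Ginf}
\ee
By Eq. (\ref{eq:free}), free hopping reduces it by about $Nt^2/T^2$ at $T\gg t$. The two losses are equal near $T=t\sqrt{2N/\ln N}$. This estimate of $T_h$ is in line with the numerical observation that entropy curves cross near the local-moment entropy \cite{Khatami,Zhou2}.

\section{The large-$N$ method}
\label{sect:method}

Attach to each site an angle $\theta_i$ with angular momentum $\ell_i=-i\partial/\partial\theta_i$. For a normalized wave function $\psi$ of all the angles, define
\be
q_{ij}=\avg{e^{i(\theta_i-\theta_j)}}_\psi,\qquad h_{ij}=(h_0)_{ij}\,q_{ij},
\ee
\be
\Phi_u(\psi)=\frac{ut}2\sum_i\avg{\ell_i^2}_\psi-T\tr\ln\Big(2\cosh\frac{\beta h}2\Big),\qquad
f(u,T)=L^{-2}\min_\psi\Phi_u(\psi).
\label{eq:Phi}
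\ee
This is the slave-rotor decoupling of Ref. \cite{FG}, with the rotor state left unrestricted. The minimum exists because wave functions of bounded kinetic energy form a compact set.

Since $\tr h=0$, the second term of $\Phi_u$ is the free energy of one fermion flavor with hopping matrix $h$. It equals
\be
\min_{0\le\gamma\le1}\big\{\tr h\gamma+T\tr[\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)]\big\}.
\label{eq:gamma}
\ee
In particular $\Phi_u$ extends to a concave function of mixed rotor states, with the same minimum.

\begin{theorem}
\label{th:var}
For all $N\ge1$, $u>0$, $T>0$ and $L$,
\be
|f_N(u,T)-f(u,T)|\le\eta_N\equiv C\Big[\frac t{\sqrt N}+\frac TN\ln\Big(2N+\frac T{ut}\Big)\Big].
\ee
\end{theorem}

The decoupling is thus asymptotically exact for the Hubbard model itself. The proof is in Appendix \ref{app:var}.

Let $\delta$ be the average of $1-|q_{ij}|^2$ over all bonds. It measures the strength of phase fluctuations, and the next lemma bounds it from below.

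\begin{lemma}
\label{lem:delta}
Every minimizer has $\delta\ge\min\{1,uT/4t\}$. In particular, $h=0$ and $f=-T\ln2$ for $T\ge4t/u$.
\end{lemma}

{\it Proof.} Put $x=\theta_i-\theta_j-\arg q_{ij}$, so that $\avg{\cos x}=|q_{ij}|$ and $\avg{\sin^2x}\le1-|q_{ij}|^2$. The uncertainty relation for $[\ell_i,\sin x]=-i\cos x$ gives
\be
|q_{ij}|^2\le4\avg{\ell_i^2}\,(1-|q_{ij}|^2).
\label{eq:unc}
\ee
Let $\bar\ell^{\,2}$ be the site average of $\avg{\ell_i^2}$. Because $4y/(1+4y)$ is concave in $y$, averaging gives $1-\delta\le4\bar\ell^{\,2}\delta$.

The constant wave function has $\Phi_u=-L^2T\ln2$. We compare the minimizer with it, using $\ln\cosh(x/2)\le x^2/8$ and $\tr h^2=4t^2L^2(1-\delta)$. This gives $\bar\ell^{\,2}\le\beta t(1-\delta)/u$. Hence $1-\delta\le(4\beta t/u)\,\delta(1-\delta)$, which proves the bound. If $\delta=1$, then $h=0$ and $\bar\ell^{\,2}=0$. $\square$

\section{Thermodynamic properties at half filling}
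\label{sect:thermo}

\subsection{The entropy-temperature relation}

Define
\be
T_*=\frac{3t}{2\ln(1+\sqrt2)}\approx1.70\,t,\qquad
T_1=\min\Big\{T_*,\frac{4t}u\Big\},\qquad
T_h=t\sqrt{\frac{2N}{\ln N}} .
\ee
The first main result holds at every interaction strength.

\begin{theorem}
\label{th:window}
Let $u>0$ and $0<\epsilon<1$. There is $N_0(u,\epsilon)$ such that, for all $N\ge N_0$ and all $L$,
\begin{align}
s_N(u,T)&>s_0(T)\quad\text{if }\ (1+\epsilon)T_1\le T\le(1-\epsilon)T_h,\label{eq:in}\\
s_N(u,T)&<s_0(T)\quad\text{if }\ T\ge(1+\epsilon)T_h.\label{eq:out}
\end{align}
\end{theorem}

The second gives the whole entropy curve at strong coupling. Let $e_1(g)$ be the ground-state energy of the two-rotor Hamiltonian $\ell_1^2+\ell_2^2-2g\cos(\theta_1-\theta_2)$. In terms of the lowest Mathieu characteristic value $a_0$,
\be
e_1(g)=\tfrac12a_0(2g)=-g^2+\tfrac7{16}g^4+\cdots,\qquad
Q(g)\equiv-\tfrac12e_1'(g)=g-\tfrac78g^3+\cdots .
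\label{eq:Q}
\ee

\begin{theorem}
\label{th:exact}
There is an absolute constant $u_0$ such that the following holds for $u>u_0$. Set $T_c=t/2u=NJ/4$. Let $m=0$ for $T\ge T_c$. For $0<T<T_c$, let $m\in(0,1)$ be the unique solution of
\be
T=\frac{t\,Q(m/u)}{2\artanh m}.
\label{eq:gap}
\ee
Then, uniformly in $L$,
\be
s_\infty(u,T)\equiv\lim_{N\to\infty}s_N(u,T)=\ln4-(1+m)\ln(1+m)-(1-m)\ln(1-m).
\label{eq:sinf}
\ee
On the infinite lattice, $s_\infty-s_0$ has exactly one zero $T_l>0$. It is negative below $T_l$ and positive above. As $u\to\infty$,
\be
T_l=\frac{(1+o(1))\,t}{u\ln u},\qquad s_l\equiv s_0(T_l)=\frac{1+o(1)}{3u}.
\label{eq:Tl}
\ee
\end{theorem}

We prove the two theorems by passing through the three temperature regimes.

\medskip
{\it The low temperature regime: proof of Theorem \ref{th:exact}.}
Define a function $I$ by $I(Q(g)^2)=e_1(g)+2gQ(g)$. It is analytic near zero, with
\be
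I(w)=w+\tfrac7{16}w^2+O(w^3),\qquad I'(Q(g)^2)=g/Q(g).
\label{eq:I}
\ee
Fix a small $w_0>0$ such that $I$ is analytic and $I''>0$ on $[0,w_0]$. Let $G(z)=T\ln[2\cosh(\beta\sqrt z/2)]$, which is concave by Eq. (\ref{eq:prod}). In Appendix \ref{app:dimer} we prove that for $u>u_0$ a covering by independent dimers minimizes $\Phi_u$ at every $T>0$, so that
\be
f(u,T)=\min_{0\le w\le w_0}\Big[\frac{ut}4I(w)-G(t^2w)\Big].
\label{eq:dimer}
\ee

The bracket is strictly convex in $w$. At $w=Q(g)^2$ its derivative is
\[
\frac{t}{4Q(g)}\Big[ug-\tanh\frac{\beta tQ(g)}2\Big],
\]
which tends to $\frac t4(u-\beta t/2)$ as $w\to0$. The minimum is therefore at $w=0$ if $T\ge T_c$. Otherwise it is at the unique zero of the derivative, which has $g<1/u$. With $m=ug$, this is Eq. (\ref{eq:gap}).

Since the minimizing $w$ is unique, $f$ is continuously differentiable. It is also independent of $L$. Theorem \ref{th:var} and concavity then imply that the derivatives of $f_N$ converge to those of $f$, uniformly in $L$. We have $-2\partial_Tf=2\sigma(x)$ with $x=\beta tQ(m/u)=2\artanh m$, which is Eq. (\ref{eq:sinf}). Both $Q(m/u)/m$ and $m/\artanh m$ decrease with $m$. Thus $m$ falls strictly from $1$ to $0$ as $T$ rises from $0$ to $T_c$.

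It remains to locate the crossing. The density of states $\rho(\varepsilon)$ of the infinite lattice is nonincreasing in $|\varepsilon|$, and it behaves as $\ln(16t/|\varepsilon|)/(2\pi^2t)$ near zero. Hence $s_0/T=2\int\rho(Ty)\sigma(y)\,dy$ is nonincreasing in $T$. Since $\int\sigma=\pi^2/3$,
\be
s_0(T)=(1+o(1))\,\frac T{3t}\ln\frac tT\qquad(T\to0).
\label{eq:s0low}
\ee

There is no crossing at $T\ge T_c$, where $s_\infty=\ln4$. A crossing below $T_c$ requires $2\sigma(x)\le s_0(T_c)$, which forces $x\to\infty$ as $u\to\infty$. We may thus assume $x\ge3$, where $x\sigma(x)$ is decreasing. On this temperature interval
\[
\frac{s_\infty}T=\frac{2x\sigma(x)}{t\,Q(m/u)}
\]
increases strictly with $T$, starting from zero. So there is exactly one crossing. At that point $T_l=(1+o(1))t/(ux)$, and Eq. (\ref{eq:s0low}) gives $2xe^{-x}=(1+o(1))\ln(ux)/(3ux)$. It follows that $x=(1+o(1))\ln u$, which yields Eq. (\ref{eq:Tl}). $\square$

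\medskip
{\it The intermediate temperature regime: proof of Eq. (\ref{eq:in}).}
For general $u$ the minimizer is unknown, and it may be inhomogeneous or carry flux. However, $h$ is always an average of gauge transforms of $h_0$. This is enough to control the entropy $s[\psi]=2L^{-2}\tr\sigma(\beta h)$.

\begin{lemma}
\label{lem:klein}
For every rotor state $\psi$,
\be
s[\psi]-s_0(T)\ \ge\ \delta\,\beta^2t^2\Big(2\sech^2\frac{3\beta t}2-1\Big).
\label{eq:gain}
\ee
\end{lemma}

{\it Proof.} Klein's inequality \cite{Carlen} states that $\tr\phi(A)\ge\tr[\phi(B)+\phi'(B)(A-B)]$ for Hermitian $A,B$ and differentiable convex $\phi$. By Eq. (\ref{eq:sigma}) it applies to $\phi(x)=\sigma(x)+x^2/8$, giving
\be
\tr\sigma(A)\ge\tr\sigma(B)+\tr[\sigma'(B)(A-B)]-\tfrac18\tr(A-B)^2 .
\label{eq:klein}
\ee
Take $B=\beta h_0$ and $A_{ij}=\beta h_{ij}e^{-i(\theta_i-\theta_j)}$. The left side equals $\tr\sigma(\beta h)$ for every $\theta$. Now average over $\theta$ with weight $|\psi(\theta)|^2$. On each bond,
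\[
\overline{(A-B)_{ij}}=-B_{ij}(1-|q_{ij}|^2),\qquad
\overline{|(A-B)_{ij}|^2}=B_{ij}^2(1-|q_{ij}|^2).
\]
By lattice symmetry, $\sigma'(B)_{ji}$ has the same value on all bonds. The last two terms of Eq. (\ref{eq:klein}) therefore average to
\[
-\delta\tr[B\sigma'(B)]-\frac\delta8\tr B^2=\frac\delta8\tr\Big[B^2\Big(2\sech^2\frac B2-1\Big)\Big].
\]
Equation (\ref{eq:jensen}) completes the proof. $\square$

The bracket in Eq. (\ref{eq:gain}) is positive exactly when $T>T_*$. Fix a temperature $T_2$ independent of $N$, to be chosen below. By Lemmas \ref{lem:delta} and \ref{lem:klein} and Eq. (\ref{eq:free}), every minimizer at a temperature in $[(1+\epsilon/2)T_1,T_2]$ has $s[\psi]-s_0\ge\Delta$, where $\Delta>0$ depends only on $u$, $\epsilon$ and $T_2$.

To pass to finite $N$, put $\tau=tN^{-1/4}$ and take a minimizing pair $(\psi,\gamma)$ of Eqs. (\ref{eq:Phi}) and (\ref{eq:gamma}) at temperature $T-\tau$. Using it as a trial pair at $T$ gives $f(u,T)\le f(u,T-\tau)-\frac\tau2[s_0(T-\tau)+\Delta]$. Concavity and Theorem \ref{th:var} then give
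\[
s_N(u,T)\ge\frac2\tau\big[f_N(u,T-\tau)-f_N(u,T)\big]\ge s_0(T-\tau)+\Delta-\frac{4\eta_N}\tau .
\]
The right side is $s_0(T)+\Delta-O(N^{-1/4})$. This proves Eq. (\ref{eq:in}) for $T\le T_2$.

At higher temperatures the entropy gain per particle becomes small, and finer estimates are needed. Define
\[
D=N(\ln4-s_N),\qquad D_0=N(\ln4-s_0),\qquad z=\beta t\sqrt N,\qquad
\kappa=\frac{\avg K}{L^2},\qquad v=\tfrac12\avg{(n_i-N)^2}.
\]
Thus $D$ is the entropy deficit per site. Let $\Gamma(x)=-\ln\mathbb E\,e^{-x(n-N)^2/2}$, where $n$ is binomial with parameters $2N$ and $1/2$. This function increases to $\Gamma_\infty$. The Gibbs variational principle, with the $t=0$ equilibrium state as trial state, reads
\be
D+\beta\kappa+\beta Uv\le\Gamma(\beta U).
\label{eq:atomic}
\ee

Let $T_2\le T\le(1-\epsilon)T_h$ and put $\lambda=\sqrt{uT/4t}$. We take $T_2$ large enough that $\lambda\ge2$. Compare the system with one of hopping $\lambda t$ and the same $U$ and $T$. By Lemma \ref{lem:delta}, both have $f=-T\ln2$. Concavity of $F=-T\ln Z$ in the hopping, together with Theorem \ref{th:var}, gives for large $N$
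\[
-(\lambda-1)\kappa\le\frac{F(t)-F(\lambda t)}{L^2}\le C\big(\lambda t\sqrt N+T\ln N\big).
\]
Insert this in Eq. (\ref{eq:atomic}) and use $\frac12\ln N\le(1-\epsilon)^2z^2$. The result is
\[
D\le(1-\epsilon)^2(1+C/\lambda)\,z^2+Cz+C .
\]
Now choose $T_2(u,\epsilon)$ so large that, for $T\ge T_2$, the coefficient of $z^2$ is at most $1-\epsilon$ and $\sech^2(3\beta t/2)\ge1-\epsilon/2$. By Eq. (\ref{eq:free}), $D_0-D\ge\epsilon z^2/2-Cz-C$. This is positive for large $N$, because $z^2\ge\frac12\ln N$. $\square$

\medskip
{\it The high temperature regime: proof of Eq. (\ref{eq:out}).}
Since $D_0\le z^2$, it suffices to show $D>z^2$. The Gibbs principle gives $L^2D\ge-\avg X-\ln(\Tr e^{-X}/\Tr1)$ for any Hermitian $X$. The choices $X=\beta K$ and $X=\frac x2\sum_i(n_i-N)^2$ give $D+\beta\kappa\ge-z^2$ and $D\ge\Gamma(x)-xv$. The first of these, with Eq. (\ref{eq:atomic}), gives $\beta Uv\le\Gamma(\beta U)+z^2$. Hence
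\be
D\ge\Gamma(x)-\frac x{\beta U}\big[\Gamma(\beta U)+z^2\big]\qquad\text{for all }x>0.
\label{eq:Dlow}
\ee

For $(1+\epsilon)T_h\le T\le tN^{3/4}$, take $x=1$. No binomial probability exceeds $e^{-\Gamma_\infty}$, so $\Gamma(1)\ge\Gamma_\infty-C$. Moreover $\beta U\ge2uN^{1/4}$ and $z^2\le\frac12(1+\epsilon)^{-2}\ln N$. For large $N$ we obtain $D\ge\frac12\ln N-C>z^2$.

For $T\ge tN^{3/4}$, take $x=\beta U/2$. With $\zeta=e^{-\beta U(n-N)^2/4}$, Eq. (\ref{eq:Dlow}) becomes
\[
D\ge\tfrac12\ln\Big[1+\frac{\mathrm{Var}\,\zeta}{(\mathbb E\zeta)^2}\Big]-\tfrac12z^2 .
\]
By the central limit theorem, the events $(n-N)^2\le N/4$ and $(n-N)^2\ge N$ each have probability at least $c$. The values of $\zeta$ on these events differ by a factor of at least $e^{3\beta UN/16}$. On one of them, therefore, $|\zeta/\mathbb E\zeta-1|\ge1-e^{-3\beta UN/32}$. It follows that $D\ge c\min\{1,\beta UN\}^2-z^2/2$. Finally, $z^2\le N^{-1/2}$ and $z^2=(\beta UN)^2/(4u^2N^3)$, so $D>z^2$ for large $N$. This completes the proof of Theorem \ref{th:window}. $\square$

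\subsection{The Pomeranchuk effect}

Entropy increases with temperature. Theorem \ref{th:window} therefore says that an isoentropic ramp from $U=0$ to $U=2Nut$ cools the gas whenever the initial temperature lies in the window (\ref{eq:in}). At strong coupling the final temperature can be computed.

\begin{theorem}
\label{th:isen}
Let $u>u_0$ and $0<s<\ln4$. Let $m_s\in(0,1)$ be the value of $m$ for which the right side of Eq. (\ref{eq:sinf}) equals $s$. As $N\to\infty$, the temperature at which $s_N=s$ converges, uniformly in $L$, to
\be
T(u,s)=\frac{t\,Q(m_s/u)}{2\artanh m_s}
=\frac{Nt^2}U\,\frac{m_s}{\artanh m_s}\Big[1-\frac{7m_s^2}{8u^2}+O(u^{-4})\Big].
\label{eq:isen}
\ee
This function decreases strictly with $u$. On the infinite lattice it lies below the temperature of the free gas with the same entropy if and only if $s>s_l(u)$.
\end{theorem}

{\it Proof.} The functions $s_N(u,\cdot)$ are continuous and strictly increasing. Their limit is strictly increasing on $(0,T_c)$, so their inverses converge. Equation (\ref{eq:isen}) is then Eq. (\ref{eq:gap}) at fixed $m$. It decreases with $u$ because $Q$ increases on $[0,1/u_0]$. The free gas of entropy $s$ is hotter exactly when $s_0(T(u,s))<s$. By Theorem \ref{th:exact} this means $T(u,s)>T_l$, which is equivalent to $s>s_l$. $\square$

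A cruder bound covers every $N$, including SU(4) and SU(6). The operator $X=\sum_\alpha(c^\dag_{i\alpha}c_{j\alpha}+\mathrm{h.c.})$ has norm $2N$. If $\Pi$ projects onto $n_i=N$, then $\Pi X\Pi=0$, so that $X=X(1-\Pi)+(1-\Pi)X\Pi$. Hence $|\avg X|\le4N\avg{1-\Pi}^{1/2}\le4N\sqrt{2v}$, and $-\kappa-Uv\le8Nt\sqrt{2v}-Uv\le32N^2t^2/U$. Equation (\ref{eq:atomic}) gives
\be
s_N\ge\frac1N\ln\binom{2N}N-\frac{32Nt^2}{UT}.
\label{eq:allN}
\ee
Thus, for any $N$, a sufficiently strong repulsion raises the entropy at every temperature with $s_0(T)<N^{-1}\ln\binom{2N}N$.

\section{Fluctuations of the onsite occupation number}
\label{sect:onsite}

Reference \cite{Zhou} observed that heating initially suppresses onsite charge fluctuations. For $u>u_0$ this follows from Eq. (\ref{eq:dimer}). We have $\avg{(n_i-N)^2}=(2/t)\,\partial_uf_N$, and the derivative converges by concavity. Hence
\be
\lim_{N\to\infty}\avg{(n_i-N)^2}=\tfrac12I\big(Q(m/u)^2\big)=\frac{m^2}{2u^2}\big[1+O(u^{-2})\big].
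\ee
Both $I$ and $Q$ are increasing in the relevant range, and $m$ decreases with $T$. The limiting variance therefore decreases strictly on $0<T<T_c$. It vanishes at each fixed $T\ge T_c$, so the probability of $n_i=N$ tends to one there.

\section{Conclusions}
\label{sect:concl}

We have proved the Pomeranchuk effect in the half-filled SU($2N$) Hubbard model at every fixed $U/N$ and all sufficiently large $N$, for arbitrary lattice size. The widening of the window seen between SU(4) and SU(6) continues without bound, with $T_h\simeq t\sqrt{2N/\ln N}$. At strong coupling we have found the limiting entropy, isoentropy curves and charge fluctuations exactly. They identify $NJ/4$ as the temperature at which the spin entropy begins to be lost.

The results have three limitations. We have not evaluated $N_0$ or $u_0$, so only Theorem \ref{th:var} and Eq. (\ref{eq:allN}) are claimed for $2N=4$ and $6$. For $u\le u_0$ we compare with the free gas above $T_1$, and prove neither monotonicity in $U$ nor the location of $T_l$. Finally, $T_c$ is a singularity of the limiting free energy, and no phase transition at finite $N$ is asserted.

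\appendix
\section{Proof of the variational formula}
\label{app:var}

Write $M=2N$, so that $U=Mut$. On the product of the fermion and rotor spaces, with no constraint imposed, consider
\[
\tilde H=\frac U2\sum_i\ell_i^2+\sum_{ij\alpha}(h_0)_{ij}\,e^{i(\theta_i-\theta_j)}c^\dag_{i\alpha}c_{j\alpha}.
\]
Denote its partition function by $\tilde Z$ and its free energy by $\tilde F$.

\medskip
{\it Removing the constraint.}
The integers $\nu_i=\ell_i-n_i+N$ are conserved. In the sector $\bm\nu$, the operator $\tilde H$ acts as $K+\frac U2\sum_i(n_i-N+\nu_i)^2$. Hence $\tilde Z=\sum_{\bm\nu}Z(\bm\nu)$, with $Z(\bm0)=Z$.

We use Gaussian domination, $Z(\bm\nu)\le Z(\bm0)$, which goes back to Refs. \cite{DLS,KK}. To prove it here, apply $c_{i\alpha}\to(-1)^ic^\dag_{i\alpha}$ to the flavors $\alpha>N$. This preserves $K$ and turns $n_i-N$ into the difference of the occupations of two groups of $N$ flavors. In each Trotter step write $e^{-\Delta\tau Ux^2/2}=\mathbb E\,e^{i\varphi x}$, with $\varphi$ Gaussian. Since the hopping is real, the traces over the two groups are complex conjugates. Their product is nonnegative, and $\bm\nu$ multiplies it only by a phase. The inequality follows.

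Let $\nu_i'$ be the point of $[-N,N]$ nearest to $\nu_i$. Since $|n_i-N|\le N$, we have $(n_i-N+\nu_i)^2\ge(n_i-N+\nu_i')^2+(\nu_i-\nu_i')^2$. Using $Z(\bm\nu')\le Z$ and summing over $\bm\nu$ gives
\be
Z\le\tilde Z\le\big(M+1+\sqrt{2\pi T/U}\big)^{L^2}Z .
\label{eq:ZZ}
\ee

\medskip
{\it Upper bound.}
Take as trial state a minimizing $\psi$, times the Gibbs state of $M$ free flavors with hopping matrix $h$. This gives $\tilde F\le ML^2f$.

\medskip
{\it Lower bound.}
We measure the fermion bond operators weakly and decouple around the outcome. Conditioning on measurements is a known way of proving mean-field bounds \cite{BH,Eldan,Berg}.

For a bond $\avg{ij}$, let $B=\sum_\alpha c^\dag_{i\alpha}c_{j\alpha}$. Introduce the two pairs
\[
(X_a,R_a)=\big(B+B^\dag,\ \cos(\theta_i-\theta_j)\big),\qquad \big(i(B-B^\dag),\ \sin(\theta_i-\theta_j)\big).
\]
Then $\tilde H=\frac U2\sum_i\ell_i^2-t\sum_aX_aR_a$, with $4L^2$ labels $a$. Each $X_a$ is a sum of $M$ single-flavor bilinears of norm one. Hence $\|X_a\|\le M$ and $\|[X_a,X_{a'}]\|\le2M$. For a given $a$, at most $13$ of these commutators are nonzero.

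For each $a$ introduce a real coordinate $y_a$ with momentum $p_a$, prepared in the state $\chi(y_a)=(2\pi M)^{-1/4}e^{-y_a^2/4M}$. In this state $\avg{y_a^2}=M$ and $\avg{p_a^2}=1/(4M)$. Order the labels and put $W_k=e^{-iX_kp_k}\cdots e^{-iX_1p_1}$. Define an isometry by $Y\xi=W_{4L^2}(\xi\otimes\chi^{\otimes4L^2})$. Explicitly, $(Y\xi)(\bm y)=A_{\bm y}\xi$, where $A_{\bm y}$ is the ordered product of the operators $\chi(y_a-X_a)$. In particular,
\be
\int\|A_{\bm y}\|^2d\bm y\le\Big[\int\max_{|x|\le M}\chi(y-x)^2\,dy\Big]^{4L^2}\le(1+\sqrt M)^{4L^2}.
\label{eq:vol}
\ee

At fixed momenta, telescoping over the factors of $W_k$ bounds $\|W_k^\dag X_aW_k-X_a\|$ by $2M\sum|p_{a'}|$, where the sum runs over the at most $13$ noncommuting labels. Acting on $\xi\otimes\chi^{\otimes4L^2}$, this difference has norm at most $13\sqrt M\|\xi\|$. Also $W_{4L^2}^\dag y_aW_{4L^2}=y_a+W_{a-1}^\dag X_aW_{a-1}$. Consequently
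\be
\|y_aY-YX_a\|\le14\sqrt M,\qquad\|(X_a-y_a)Y\|\le27\sqrt M .
\label{eq:meas}
\ee

For each $\bm y$, let $\omega_{\bm y}$ be the Gibbs state of the rotor Hamiltonian $\frac U2\sum_i\ell_i^2-t\sum_ay_aR_a$. Put $r_a(\bm y)=\avg{R_a}_{\omega_{\bm y}}\in[-1,1]$ and
\[
H_{\bm y}=\frac U2\sum_i\ell_i^2-t\sum_a\big[y_aR_a+r_a(\bm y)(X_a-y_a)\big].
\]
Let $\hat H$ be the operator on the enlarged space that acts as $H_{\bm y}$ at each $\bm y$. Since $Y$ does not act on the rotors,
\[
Y^\dag\hat HY-\tilde H=-t\sum_a\big[(Y^\dag y_aY-X_a)R_a+Y^\dag r_a(X_a-y_a)Y\big].
\]
By Eq. (\ref{eq:meas}), this has norm at most $164\,t\sqrt ML^2$. Apply Jensen's inequality to $\hat H$ in each state $Y\xi$, where $\xi$ runs over an eigenbasis of $\tilde H$, and sum. With Eq. (\ref{eq:vol}) we obtain
\be
e^{-164\beta t\sqrt ML^2}\,\tilde Z\le\int\Tr\big(A_{\bm y}^\dag e^{-\beta H_{\bm y}}A_{\bm y}\big)\,d\bm y
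\le(1+\sqrt M)^{4L^2}\sup_{\bm y}\Tr e^{-\beta H_{\bm y}} .
\label{eq:sup}
\ee

In $H_{\bm y}$ the rotors and fermions are decoupled. Its free energy is exactly $M\Phi_u(\omega_{\bm y})-TS(\omega_{\bm y})$, where $S$ is the von Neumann entropy. The Gibbs principle for free rotors gives
\[
TS(\omega)\le\frac{ut}2\sum_i\avg{\ell_i^2}_\omega+TL^2\ln\big(1+\sqrt{2\pi T/(ut)}\big).
\]
Subtracting the first term on the right from $M\Phi_u$ leaves $(M-1)\Phi_u+\Phi_0$. Since $\tr|h|\le2tL^2$ and $f\le-T\ln2$, we have $\Phi_0\ge-L^2(T\ln2+t)\ge L^2(f-t)$. Equation (\ref{eq:sup}) now yields
\[
\frac{\tilde F}{L^2}\ge Mf-t-164\,t\sqrt M-T\ln\big(1+\sqrt{2\pi T/(ut)}\big)-4T\ln(1+\sqrt M).
\]
Together with the upper bound and Eq. (\ref{eq:ZZ}), this proves Theorem \ref{th:var}. $\square$

\section{The minimizer at strong coupling}
\label{app:dimer}

We prove Eq. (\ref{eq:dimer}). For complex bond couplings with $g_{ji}=g_{ij}^*$, let $e(g)$ be the ground-state energy of
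\[
H_R(g)=\sum_i\ell_i^2-\sum_{\avg{ij}}\big(g_{ij}e^{i(\theta_i-\theta_j)}+\mathrm{c.c.}\big).
\]
Define
\[
\mathcal A(g)=\sum_{\{b,b'\}}|g_b|^2|g_{b'}|^2,\qquad
\mathcal P(g)=\sum_{\rm plaquettes}\mathrm{Re}\,(g_{12}g_{23}g_{34}g_{41}).
\]
The first sum runs over unordered pairs of distinct bonds that share a site, which we call adjacent pairs.

\begin{lemma}
\label{lem:exp}
If $\bar g=\max_b|g_b|\le1/64$, then
\be
\Big|e(g)-\sum_be_1(|g_b|)+\tfrac13\mathcal A(g)+5\mathcal P(g)\Big|\le C\bar g^2\mathcal A(g).
\ee
\end{lemma}

{\it Proof.} We first establish convergence, by the method of Kirkwood and Thomas \cite{KT}. Write $H_R=\sum_i\ell_i^2-V$. Seek an eigenfunction $e^\Xi$ with $\Xi=\sum_{\bm k\ne0}\Xi_{\bm k}e^{i\bm k\cdot\bm\theta}$, where $\sum_ik_i=0$. The eigenvalue equation is
\[
|\bm k|^2\,\Xi_{\bm k}=V_{\bm k}-\sum_{\bm k'+\bm k''=\bm k}(\bm k'\cdot\bm k'')\,\Xi_{\bm k'}\Xi_{\bm k''},\qquad
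e=-\sum_{\bm k}|\bm k|^2\,\Xi_{\bm k}\Xi_{-\bm k}.
\]
Solve it as a power series in the directed-bond variables $g_{ij}$. Let $[\Xi_{\bm k}]_r$ be the sum of the absolute values of the coefficients of degree $r$, and put
\[
\alpha_r=\max_i\sum_{\bm k}|k_i|\,|\bm k|_1\,[\Xi_{\bm k}]_r,\qquad |\bm k|_1=\sum_j|k_j| .
\]
Then $\alpha_1=8$. In the recursion use $2\le|\bm k|_1\le|\bm k|^2$, $|k_i|\le|k_i'|+|k_i''|$ and $|\bm k'\cdot\bm k''|\le\sum_j|k_j'||k_j''|$. This gives $\alpha_r\le\sum_{r'=1}^{r-1}\alpha_{r'}\alpha_{r-r'}$. Comparison with the Catalan numbers bounds this sum, and hence $\alpha_r$, by $32^r$.

For $\bar g<1/32$ the series for $\Xi$ therefore converges together with two derivatives. Its sum is real, so $e^\Xi$ is positive and is the ground state. We obtain $e=\sum_\mu e_\mu g^\mu$, summed over multisets $\mu$ of directed bonds, with $\sum_{|\mu|=r}|e_\mu|\le32^rL^2$. The coefficients are translation invariant. For any bond $b$ it follows that
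\be
\sum_{|\mu|=r,\ \mu\ni b}|e_\mu|\le r\,32^r .
\label{eq:coef}
\ee
The recursion also shows that each contributing $\mu$ is connected, and that it enters and leaves each site equally often. In particular $r$ is even.

The monomials involving a single bond sum to $\sum_be_1(|g_b|)$. The others start in fourth order, where perturbation theory gives
\[
e^{(4)}=\frac12\Big(\sum_b|g_b|^2\Big)^2-\sum_{\bm k\ne0}\frac{|(V^2/2)_{\bm k}|^2}{|\bm k|^2}.
\]
Two distinct bonds can be oriented in four ways. If they are disjoint, each orientation has $|\bm k|^2=4$, and the coefficient of $|g_bg_{b'}|^2$ is $1-4/4=0$. If they are adjacent, two orientations have $|\bm k|^2=2$ and two have $|\bm k|^2=6$, giving $1-1-\frac13=-\frac13$. Different pairs of hops produce the same $\bm k$ only around a plaquette. There are four such $\bm k$ with $|\bm k|^2=2$ and two with $|\bm k|^2=4$. Their cross terms give $-2(\frac42+\frac24)\mathcal P=-5\mathcal P$.

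Finally, consider a monomial of degree $r\ge6$ involving at least two bonds. If its bonds contain a cycle, four consecutive bonds of that cycle form two adjacent pairs. Otherwise they form a tree, every bond occurs at least twice, and some adjacent pair occurs twice. In both cases $|g^\mu|\le\bar g^{\,r-4}\sum|g_bg_{b'}|^2$, summed over the adjacent pairs in $\mu$. By Eq. (\ref{eq:coef}), these terms total at most $\mathcal A\sum_{r\ge6}r\,32^r\bar g^{\,r-4}\le C\bar g^2\mathcal A$. $\square$

For $T\ge4t/u$, Eq. (\ref{eq:dimer}) follows from Lemma \ref{lem:delta}. Assume $T<4t/u$, and let $\psi$ be a minimizer.

\medskip
{\it An a priori bound.}
By Eq. (\ref{eq:gamma}), $\psi$ is a ground state of $H_R(g)$ with $g_{ij}=2\gamma_{ji}/u$, and $|g_{ij}|\le1/u$. Tracing out rotor $i$ and replacing it by the constant state cannot lower the energy. Hence $\avg{\ell_i^2}\le(2/u)\sum_j|q_{ij}|$, summed over the four neighbors. Equation (\ref{eq:unc}) gives $|q_{ij}|\le2\avg{\ell_i^2}^{1/2}$, and therefore $|q_{ij}|\le32/u$. For large $u$, the numbers $w_i=\sum_j|q_{ij}|^2$ lie in $[0,w_0]$.

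\medskip
{\it The rotor energy.}
Now choose different couplings, $g_{ij}=q_{ij}^*\,Q^{-1}(|q_{ij}|)/|q_{ij}|=q_{ij}^*[1+O(u^{-2})]$. From $\avg{H_R(g)}_\psi\ge e(g)$ and Lemma \ref{lem:exp},
\[
\sum_i\avg{\ell_i^2}\ge\sum_bI(|q_b|^2)-\big(\tfrac13+Cu^{-2}\big)\mathcal A-5\mathcal P .
\]
Here and below, $\mathcal A$ and $\mathcal P$ are evaluated at $q$. Equation (\ref{eq:I}) gives $\frac12\sum_iI(w_i)-\sum_bI(|q_b|^2)=[\frac7{16}+O(u^{-2})]\mathcal A$. Counting two-step paths gives
\[
\mathcal O\equiv t^{-4}\sum_{i\ne k}|(h^2)_{ik}|^2=2\mathcal A+8\mathcal P .
\]
Eliminating $\mathcal P$, we find
\be
\sum_i\avg{\ell_i^2}\ge\frac12\sum_iI(w_i)+\Big(\frac{23}{48}-\frac C{u^2}\Big)\mathcal A-\frac58\,\mathcal O .
\label{eq:rot}
\ee

\medskip
{\it The fermion free energy.}
We use a finite-temperature form of Rokhsar's moment argument \cite{Rokhsar} and keep its remainder. By Eq. (\ref{eq:prod}),
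\[
-G''(z)=T\sum_{n\ge1}\big[z+(2n-1)^2\pi^2T^2\big]^{-2}\ge c\,(z+T^2)^{-3/2}.
\]
The inequality follows by retaining the terms with $(2n-1)T\le\sqrt{z+T^2}$. Since $\|h\|\le128t/u$ and $T<4t/u$, we have $-G''\ge cu^3/t^3$ on $[0,\|h\|^2]$.

The spectral measure of $h^2$ at site $i$ has mean $t^2w_i$ and variance $\sum_{k\ne i}|(h^2)_{ik}|^2$. Expanding $G$ about the mean therefore gives
\be
-\tr G(h^2)\ge-\sum_iG(t^2w_i)+c\,u^3t\,\mathcal O .
\label{eq:ferm}
\ee

\medskip
{\it Conclusion.}
Equations (\ref{eq:rot}) and (\ref{eq:ferm}) combine to
\[
\Phi_u(\psi)\ge\sum_i\Big[\frac{ut}4I(w_i)-G(t^2w_i)\Big]
+\frac{ut}2\Big(\frac{23}{48}-\frac C{u^2}\Big)\mathcal A+\Big(cu^3-\frac{5u}{16}\Big)t\,\mathcal O .
\]
Both $\mathcal A$ and $\mathcal O$ are nonnegative, and their coefficients are positive once $u$ exceeds an absolute constant. This proves that $f$ is at least the right side of Eq. (\ref{eq:dimer}).

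For the reverse inequality, cover the lattice by dimers and put each in the two-rotor ground state with $Q(g)^2=w$. Each dimer has zero total angular momentum, so $q_{ij}=0$ between dimers, while $q_{ij}=\sqrt w$ within a dimer. For this state, $\Phi_u/L^2$ equals the bracket in Eq. (\ref{eq:dimer}). $\square$

\end{document}
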